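\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\mf}[1]{{\mathfrak{#1}}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathfrak{N}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\VV}{\mathfrak{V}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\ghor}{\mathring{\mathfrak{g}}}
\newcommand{\khor}{\mathring{\mathfrak{k}}}
\newcommand{\phor}{\mathring{\mathfrak{p}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\begin{document}

\begin{center}
{\LARGE\sc Parabolic models of involutory\\[2mm] subalgebras by clearing denominators}\\[8mm]
\hrule
\vspace{4mm}
\begin{tabular}{p{11.5cm}}
Kleinschmidt, K\"ohl, Lautenbacher and Nicolai embedded the involutory subalgebra $\mf{k}$ of an untwisted affine Kac--Moody algebra into a Lie algebra of formal power series, and built from this a family of finite-dimensional representations that separates the elements of $\mf{k}$. We give a short proof of their two main theorems. One polynomial identity yields the formula for the embedding, its injectivity, its exact image and its surjectivity onto every truncation. It also shows which truncation is needed to detect the elements of a given loop degree.
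\end{tabular}
\vspace{4mm}
\hrule
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The fixed points of the Cartan--Chevalley involution of a split affine Kac--Moody algebra $\mf{g}$ form an infinite-dimensional Lie algebra $\mf{k}$. The loop degree gives $\mf{k}$ only a filtration, so the usual constructions of graded modules do not apply to it directly. Nevertheless $\mf{k}$ has many finite-dimensional representations. Examples arise from the fermions of two-dimensional supergravity, on which a loop acts through finitely many of its derivatives at $t=\pm1$~\cite{NicSam}.

A systematic construction was given by Kleinschmidt, K\"ohl, Lautenbacher and Nicolai~\cite{KKLN} and developed further in~\cite{KN,Koenig}. It expands loops in a variable $u$ with $t=\pm(1-u)/(1+u)$ and then induces representations in the resulting `parabolic model'. The proof in~\cite{KKLN} works with the Taylor coefficients of this expansion. The homomorphism property is derived from three convolution identities, and injectivity from the polynomial behaviour of the coefficients and a determinant lemma. Surjectivity onto the truncations is obtained from iterated commutators and the structure of the Cartan decomposition.

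Parts of the picture are also known in other settings. For the Onsager algebra, the case of $\mf{sl}_2$, the completion at $t=1$ and its truncations were determined by Date and Roan~\cite{DR1,DR2}. In general $\mf{k}$ is an equivariant map algebra in the sense of Neher, Savage and Senesi~\cite{NSS}, whose theorem on surjectivity of evaluation maps covers the lowest truncation. Duffield, Knibbeler and Lombardo~\cite{DKL} identify the local quotients of automorphic Lie algebras on punctured Riemann surfaces with twisted truncated current algebras; over $\mathbb{C}$ this includes the truncations considered here. Lu, Wang and Zhang~\cite{LWZ} obtain the twisted current algebra from $\mf{k}$ by degeneration.

\medskip

In this paper we show that no local analysis is needed. If a loop has degree at most $n$, then multiplying its expansion by $(1-u^2)^n$ gives a polynomial of degree at most $2n$, and every such polynomial of the correct parity arises exactly once. All properties of the embedding can be read off from this. We use no identities between Taylor coefficients, no interpolation or averaging, and no commutator calculations. Apart from the loop realisation of $\mf{g}$, the only result quoted is the Poincar\'e--Birkhoff--Witt (PBW) theorem.

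The ingredients are classical. The substitution and the modules are those of~\cite{KKLN}, where the two extreme cases of our identity~\eqref{eq:key} serve to compute the coefficients. The bijection in lemma~\ref{lem:key} is the action of a M\"obius transformation on binary forms, familiar as the MacWilliams transform~\cite[ch.~5]{MS}. Our contribution is the observation that this bijection proves all of theorem~\ref{thm:A} at once. For theorem~\ref{thm:B} we keep the strategy of~\cite{KKLN}, but order the PBW factors so that the induced module can be read off directly. This also removes the simplifying assumption made there that $\khor$ has trivial centre.

Let $\K$ be $\mathbb{R}$ or $\mathbb{C}$, and let $\ghor=\khor\oplus\phor$ be the Cartan decomposition of the finite-dimensional simple Lie algebra underlying $\mf{g}$. Put $\PP=\K[[u]]$ and $\PP_N=\PP/(u^{N+1})$ for $N\in\mathbb{N}=\{0,1,\dots\}$. If $R$ is $\PP$, $\PP_N$ or $\K[u]$, with even and odd parts $R^\pm$, the parabolic algebra over $R$ is
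\begin{equation}\label{eq:N}
\NN(R)=(R^+\otimes\khor)\oplus(R^-\otimes\phor)\,,\qquad [P\otimes x,Q\otimes y]=PQ\otimes[x,y]\,.
\end{equation}
We prove the following two statements, which are theorems A and B of~\cite{KKLN}.

\begin{thm}\label{thm:A}
For every split untwisted affine Kac--Moody algebra over $\K$, the substitutions $t\mapsto\pm(1-u)/(1+u)$ define Lie algebra homomorphisms $\rho_\pm:\mf{k}\to\NN(\PP)$, written out in~\eqref{eq:rho}. They are injective and not surjective. For every $N$, reduction modulo $u^{N+1}$ is a homomorphism $\pi_N:\NN(\PP)\to\NN(\PP_N)$, and $\rho_\pm^{(N)}=\pi_N\circ\rho_\pm$ is surjective.
\end{thm}

\begin{thm}\label{thm:B}
Let $V$ be a finite-dimensional faithful $\khor$-module and let $\VV$ be the $\NN(\K[u])$-module induced from it. Then $\VV=\bigoplus_{i\geq0}\VV_i$ is a graded module and each $\VV^{(N)}=\bigoplus_{i\geq N}\VV_i$ is a submodule. Each $\VV/\VV^{(N)}$ is a finite-dimensional module for $\NN(\PP_N)$, and hence for $\mf{k}$.

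The inverse limit of these modules is $\overline{\VV}=\prod_{i\geq0}\VV_i$, and the resulting action of $\NN(\PP)$ on $\overline{\VV}$ is faithful. Every nonzero element of $\mf{k}$ acts nontrivially on some $\VV/\VV^{(N)}$, so $\mf{k}$ is residually finite-dimensional.
\end{thm}

Finite-dimensionality of $V$ is also assumed in~\cite[\S4]{KKLN}, and is necessary because $\VV/\VV^{(1)}\cong V$.

Section~\ref{sec:aff} recalls the loop description of $\mf{k}$. Theorem~\ref{thm:A} is proved in section~\ref{sec:par} and theorem~\ref{thm:B} in section~\ref{sec:ind}. Section~\ref{sec:ex} illustrates both for $\mf{k}(\mf{e}_9)$.

\section{The involutory subalgebra and its filtration}
\label{sec:aff}

Let $\LL=\K[t,t^{-1}]$, and let $\mathring\omega$ be the Cartan--Chevalley involution of $\ghor$, with $+1$ eigenspace $\khor$ and $-1$ eigenspace $\phor$. Both are nonzero. The loop realisation~\cite[ch.~7]{Kac} states that $\mf{g}=(\LL\otimes\ghor)\oplus\K K\oplus\K d$, that the bracket of two loops is their pointwise bracket plus a multiple of $K$, and that the Cartan--Chevalley involution of $\mf{g}$ is
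\begin{equation}
f(t)\otimes x+\lambda K+\mu d\;\longmapsto\; f(t^{-1})\otimes\mathring\omega(x)-\lambda K-\mu d\,.
\end{equation}
Fixed elements have no component along $K$ or $d$, so the bracket of $\mf{k}$ is the pointwise one.

We write $\eta$ both for the involution $t\mapsto t^{-1}$ of $\LL$ and for the involution $u\mapsto-u$ of $\PP$, $\PP_N$ and $\K[u]$. Formula~\eqref{eq:N} defines a vector space $\NN(R)$ for any vector space $R$ with a linear involution $\eta$, where $R^\pm$ are its eigenspaces. A linear map $\varphi:R\to S$ commuting with $\eta$ preserves the eigenspaces and so gives a map
\begin{equation}\label{eq:funct}
\varphi\otimes\mathrm{id}:\NN(R)\longrightarrow\NN(S)\,.
\end{equation}
This map is bijective if $\varphi$ is. It is a homomorphism of Lie algebras if $\varphi$ is a homomorphism of commutative algebras with involution, as is the case for $\pi_N$. In this notation
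\begin{equation}
\mf{k}=\NN(\LL)=\bigcup_{n\geq0}\mf{k}_n\,,\qquad \mf{k}_n=\NN(\LL_n)\,,\qquad \LL_n=\mathrm{span}\{t^{-n},\dots,t^n\}\,.
\end{equation}

\section{Passage to the parabolic algebras}
\label{sec:par}

In this section we prove theorem~\ref{thm:A}. Fix a sign $\varepsilon=\pm1$ and put
\begin{equation}
\tau=\varepsilon\,\frac{1-u}{1+u}\in\PP\,.
\end{equation}
The series $\tau$ is invertible, with inverse $\eta(\tau)$. Hence $f\mapsto f(\tau)$ is an algebra homomorphism $\LL\to\PP$ commuting with $\eta$. By~\eqref{eq:funct} it gives a homomorphism of Lie algebras $\rho_\varepsilon:\mf{k}\to\NN(\PP)$. Everything else follows from the identity
\begin{equation}\label{eq:key}
(1-u^2)^n\,\tau^k=\varepsilon^k\,(1-u)^{n+k}(1+u)^{n-k}\qquad(-n\leq k\leq n)\,.
\end{equation}

\begin{lem}\label{lem:key}
The map $f\mapsto(1-u^2)^nf(\tau)$ commutes with $\eta$ and is a linear bijection from $\LL_n$ onto the space $\K[u]_{\leq2n}$ of polynomials of degree at most $2n$.
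\end{lem}

\begin{proof}
The $2n+1$ polynomials~\eqref{eq:key} have degree $2n$ and vanish at $u=1$ to the distinct orders $0,1,\dots,2n$. They are therefore linearly independent and form a basis of $\K[u]_{\leq2n}$. The map commutes with $\eta$ because $1-u^2$ is even.
\end{proof}

\begin{prop}\label{prop:bij}
For every $n\in\mathbb{N}$, the following linear maps are bijections:
\begin{equation}\label{eq:bij}
\rho_\varepsilon:\mf{k}_n\longrightarrow(1-u^2)^{-n}\,\NN\big(\K[u]_{\leq2n}\big)\,,\qquad
\rho_\varepsilon^{(2n)}:\mf{k}_n\longrightarrow\NN(\PP_{2n})\,.
\end{equation}
\end{prop}

\begin{proof}
The first claim is lemma~\ref{lem:key} combined with~\eqref{eq:funct}. Reduction modulo $u^{2n+1}$ identifies $\NN(\K[u]_{\leq2n})$ with $\NN(\PP_{2n})$, on which multiplication by the even unit $(1-u^2)^{-n}$ is invertible. This gives the second claim.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:A}]
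Every element of $\mf{k}$ lies in some $\mf{k}_n$, so $\rho_\varepsilon$ is injective by the first bijection. Given $N$, choose $n$ with $2n\geq N$. Since $\NN(\PP_{2n})$ projects onto $\NN(\PP_N)$, the second bijection shows that $\rho_\varepsilon^{(N)}$ is surjective.

If $X\in\NN(\PP)$ is a polynomial of positive degree, then $(1-u^2)^nX$ has degree greater than $2n$, so $X\notin\rho_\varepsilon(\mf{k}_n)$ for any $n$. In particular, $u\otimes y$ with $0\neq y\in\phor$ is not in the image of $\rho_\varepsilon$.

Finally, the cases $k=\pm n$ of~\eqref{eq:key} give
\begin{equation*}
\tau^n\pm\tau^{-n}=\varepsilon^n\,\big((1-u)^{2n}\pm(1+u)^{2n}\big)\,(1-u^2)^{-n}\,.
\end{equation*}
Expanding by the binomial theorem, we find for $x\in\khor$ and $y\in\phor$
\begin{subequations}\label{eq:rho}
\begin{align}
\rho_\varepsilon\big((t^n+t^{-n})\otimes x\big)&=2\varepsilon^n\sum_{k\geq0}\sum_{\ell=0}^{k}\binom{2n}{2\ell}\binom{k-\ell+n-1}{k-\ell}u^{2k}\otimes x\,,\\
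\rho_\varepsilon\big((t^n-t^{-n})\otimes y\big)&=-2\varepsilon^n\sum_{k\geq0}\sum_{\ell=0}^{k}\binom{2n}{2\ell+1}\binom{k-\ell+n-1}{k-\ell}u^{2k+1}\otimes y\,.
\end{align}
\end{subequations}
These are the formulae by which $\rho_\pm$ are defined in~\cite[\S3]{KKLN}.
\end{proof}

\begin{rem}
Proposition~\ref{prop:bij} says more than the theorem. The image of $\rho_\pm$ consists exactly of the series $X\in\NN(\PP)$ such that, for some $n$, the product $(1-u^2)^nX$ is a polynomial of degree at most $2n$. Moreover, $\mf{k}=\mf{k}_n\oplus\ker\rho_\pm^{(2n)}$ as vector spaces.
\end{rem}

\section{Truncation and completion of induced representations}
\label{sec:ind}

We now turn to theorem~\ref{thm:B}. Let $\NN^{(k)}$ be $u^k\otimes\khor$ for even $k$ and $u^k\otimes\phor$ for odd $k$. Since $\ghor$ is finite-dimensional, $\NN(\PP)=\prod_{k\geq0}\NN^{(k)}$, and we write $X_k$ for the components of an element $X$. The polynomial algebra is graded and splits into two subalgebras,
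\begin{equation}
\NN(\K[u])=\NN_+\oplus\khor\,,\qquad\NN_+=\bigoplus_{k>0}\NN^{(k)}\,.
\end{equation}
By the PBW theorem~\cite[\S\S2.1--2.2]{Dix}, $\NN_+$ embeds into $\UU(\NN_+)$, and multiplication is a linear isomorphism $\UU(\NN_+)\otimes\UU(\khor)\to\UU(\NN(\K[u]))$. The factor $\UU(\khor)$ on the right cancels in the induced module:
\begin{equation}
\VV=\UU\big(\NN(\K[u])\big)\otimes_{\UU(\khor)}V\;\cong\;\UU(\NN_+)\otimes V\,.
\end{equation}
Here $\NN_+$ acts by left multiplication, and $x\in\khor$ acts by $x(w\otimes v)=[x,w]\otimes v+w\otimes xv$. Let $\UU_i$ be the part of $\UU(\NN_+)$ of degree $i$ and set $\VV_i=\UU_i\otimes V$. Then
\begin{equation}\label{eq:grad}
\VV=\bigoplus_{i\geq0}\VV_i\,,\qquad\NN^{(k)}\,\VV_i\subseteq\VV_{i+k}\,.
\end{equation}
Each $\VV_i$ is finite-dimensional, since $\UU_i$ is spanned by the finitely many words of total degree $i$ in a homogeneous basis of $\NN_+$.

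\begin{prop}\label{prop:trunc}
Each $\VV^{(N)}$ is a submodule of finite codimension. The quotients $\VV/\VV^{(N)}$ and $\VV/\VV^{(N+1)}$ are both $\NN(\PP_N)$-modules, and the second is faithful.
\end{prop}

\begin{proof}
By~\eqref{eq:grad}, $\VV^{(N)}$ is invariant and has codimension $\sum_{i<N}\dim\VV_i$. Also by~\eqref{eq:grad}, the ideal $\bigoplus_{k>N}\NN^{(k)}$ annihilates both quotients, and $\NN(\K[u])$ modulo this ideal is $\NN(\PP_N)$.

For $X=X_0+\dots+X_N$ and $v\in V$ we have
\begin{equation}\label{eq:test}
X(1\otimes v)=1\otimes X_0v+X_1\otimes v+\dots+X_N\otimes v\,,
\end{equation}
where the summands lie in $\VV_0,\dots,\VV_N$ respectively. If $X$ annihilates $\VV/\VV^{(N+1)}$, each summand vanishes for all $v$. Then $X_0=0$ because $V$ is faithful, and $X_1=\dots=X_N=0$ because $V\neq0$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:B}]
The first paragraph of the theorem follows from~\eqref{eq:grad} and proposition~\ref{prop:trunc}, with $\mf{k}$ acting through $\rho_\pm^{(N)}$.

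Let $\NN(\PP)$ act on $\VV/\VV^{(N)}$ through $\pi_N$. An element $X$ then acts as $X_0+\dots+X_M$ does, for any $M\geq N$. The projections $\VV/\VV^{(N+1)}\to\VV/\VV^{(N)}$ are therefore homomorphisms of $\NN(\PP)$-modules, and their inverse limit is an $\NN(\PP)$-module. Each projection forgets the last summand of $\VV_0\oplus\dots\oplus\VV_N$, so the limit is $\overline{\VV}=\prod_i\VV_i$, with the action
\begin{equation}
(Xv)_i=\sum_{k=0}^{i}X_k\,v_{i-k}\,.
\end{equation}

If $X\neq0$, then $\pi_N(X)\neq0$ for some $N$. By proposition~\ref{prop:trunc}, $X$ acts nontrivially on the quotient $\VV/\VV^{(N+1)}$ of $\overline{\VV}$, and so $\overline{\VV}$ is faithful. Since $\rho_\pm$ is injective, every nonzero element of $\mf{k}$ likewise acts nontrivially on one of these finite-dimensional quotients. A suitable $V$ always exists: $\khor$ acts faithfully on $V=\ghor$ because $\ghor$ has trivial centre.
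\end{proof}

\begin{rem}
\begin{enumerate}
\item[(i)] By propositions~\ref{prop:bij} and~\ref{prop:trunc}, every nonzero element of $\mf{k}_n$ already acts nontrivially on $\VV/\VV^{(2n+1)}$. This is sharp. For $n\geq1$ the action on $\VV/\VV^{(2n)}$ factors through $\NN(\PP_{2n-1})$, whose dimension is less than $\dim\NN(\PP_{2n})=\dim\mf{k}_n$.
\item[(ii)] As noted in~\cite[\S4]{KKLN}, $\overline{\VV}$ is faithful even if $V$ is only assumed to be nonzero. Indeed, if $X$ annihilates $\overline{\VV}$, then~\eqref{eq:test} still gives $X=X_0$ and $X_0V=0$. The action on $\VV_1\cong\phor\otimes V$ then gives $[X_0,\phor]=0$. By the Jacobi identity, the elements of $\khor$ that commute with $\phor$ form a proper ideal of the simple algebra $\ghor$, so $X_0=0$.
\end{enumerate}
\end{rem}

\section{\texorpdfstring{An example: $\mf{k}(\mf{e}_9)$}{An example: k(e9)}}
\label{sec:ex}

For $\ghor=\mf{e}_8$ we have $\khor=\mf{so}(16)$ and $\dim\phor=128$, so both $\mf{k}_n$ and $\NN(\PP_{2n})$ have dimension $120+248n$. For $n=1$ and $\varepsilon=+1$, the first bijection in~\eqref{eq:bij} reads
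\begin{align*}
\tfrac14(t+2+t^{-1})\otimes x&\longmapsto(1-u^2)^{-1}\otimes x\,,\\
\tfrac14(t^{-1}-t)\otimes y&\longmapsto u\,(1-u^2)^{-1}\otimes y\,,\\
\tfrac14(t-2+t^{-1})\otimes x&\longmapsto u^2(1-u^2)^{-1}\otimes x\,,
\end{align*}
with $x\in\khor$ and $y\in\phor$. Take for $V$ the vector representation ${\bf 16}$. The quotient $\VV/\VV^{(3)}$ is then a faithful module for the $368$-dimensional algebra $\NN(\PP_2)$. Its annihilator in $\mf{k}(\mf{e}_9)$ is thus an ideal of codimension $368$, and the loops displayed above span a complement to it.

\end{document}
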